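\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{D}[theorem]{Definition}
\newenvironment{definition}{\begin{D} \rm }{\end{D}}

\def\Cee{\mathbb{C}}
\def\Pee{\mathbb{P}}
\def\Hyp{\mathbb{H}}
\def\scrO{\mathcal{O}}
\def\scrM{\mathcal{M}}
\def\scrW{\mathcal{W}}
\def\frm{\mathfrak{m}}
\def\DR{\operatorname{DR}}
\def\gr{\operatorname{gr}}
\def\Sym{\operatorname{Sym}}
\def\Ker{\operatorname{Ker}}
\def\al{\widetilde{\alpha}}

\title{Cubic Threefolds and Theta Divisors\\ with a Point of Maximal Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

The theta divisor of the intermediate Jacobian of a smooth cubic threefold has one singular
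point. It is a triple point, and its projectivized tangent cone is the cubic
\cite{Mumford, Beauville}. Casalaina-Martin and Friedman \cite{CMF} showed that such a
singularity characterizes these intermediate Jacobians in dimension five. Casalaina-Martin
\cite{CM} then showed that the only other irreducible theta divisors with a triple point in
that dimension are hyperelliptic. Both proofs use Prym varieties, which are not available
for a general abelian variety of larger dimension.

In dimension $g$, the largest multiplicity of a point on an irreducible theta divisor is
expected to be $(g+1)/2$. Musta\c t\u a and Popa \cite{MP} proved this bound for isolated
singularities. Further cases are due to Schnell and Yang \cite{SY} and to Meng and Popa
\cite{MengPopa}; see also Huang and Jiang \cite{HJ}. The problem of describing the case of
equality is raised in \cite{SY, MengPopa}. Assuming the generic vanishing conjecture, Meng and
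Popa show that in the nonhyperelliptic case the point is unique and of order two, and that the
minimal exponent $\al$ of the theta divisor is at least $2$ everywhere else.

We show here that a point of multiplicity $(g+1)/2$ with a mildly singular tangent cone forces
the theta function to satisfy a system of differential equations. Let $(A,\Theta)$ be a complex
principally polarized abelian variety, let $z_1,\dots,z_g$ be linear coordinates on its universal
cover, and let $\theta$ be a theta function with divisor $\Theta$. A \textsl{second order theta
function} is an entire function with the same factors of automorphy as $\theta^2$.

\begin{main}\label{equation}
Let $g=2m-1\geq 5$. Suppose that $\Theta$ is irreducible and has multiplicity $m$ at the
origin, and that its projectivized tangent cone $X\subseteq \Pee^{g-1}$ there satisfies
$\al(X)>2$. Then $\Theta$ is symmetric, and there are second order theta functions
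$f_{ij}=f_{ji}$ such that
\begin{equation}\label{law}
f_{ij}=z_iz_j+O(|z|^4),\qquad
\sum_{i=1}^g\frac{\partial}{\partial z_i}\left(\frac{f_{ij}}{\theta^2}\right)=0
\quad (j=1,\dots,g).
\end{equation}
Conversely, in any dimension $g$, if $\Theta$ is symmetric and \eqref{law} has a solution, then
$\Theta$ is irreducible and has multiplicity exactly $(g+1)/2$ at the origin.
\end{main}

The condition $\al(X)>2$ says that $X$ has $1$-rational singularities. It holds when $X$ is
smooth, and it allows singular loci of positive dimension. Nothing is assumed about the
singularities of $\Theta$ far from the origin. The equations \eqref{law} strongly constrain the
singular point:

\begin{main}\label{cone}
Under the hypotheses of the first part of Theorem~\ref{equation}, let $F$ be the leading term
of $\theta$ at the origin.
\begin{enumerate}
\item[\rm (i)] Near each point of its exceptional divisor $X$, the blowup of $\Theta$ at the origin
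is analytically the product of an open subset of $X$ with a disk. In particular, the origin is
an isolated singular point of $\Theta$ if and only if $X$ is smooth.
\item[\rm (ii)] If $\al(X)\geq 3$, then $F$ divides every term of degree less than $2m-2$ in the
Taylor expansion of $\theta$.
\end{enumerate}
\end{main}

In dimension five we obtain a characterization of cubic threefolds by differential equations, in
the spirit of Shiota's characterization of Jacobians by the KP equation \cite{Shiota}:

\begin{main}\label{cubic}
Let $A$ be a principally polarized abelian variety of dimension $5$ which is not a hyperelliptic
Jacobian. Then $A$ is the intermediate Jacobian of a smooth cubic threefold if and only if
\eqref{law} has a solution for some symmetric theta divisor.
\end{main}

These results fall short of a classification of the points of multiplicity $(g+1)/2$ for
$g\geq 7$, which is the problem that motivates them. We have also been unable to remove the
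hypothesis on the minimal exponent, although Theorem~\ref{tensor} gives a version of \eqref{law}
under a weaker one.

The starting point is the observation, used in \cite{MP}, that $|2\Theta|$ does not separate
tangent vectors at a point of order two. For multiplicity greater than $(g+1)/2$ this conflicts
with a vanishing theorem for the first Hodge ideal. For multiplicity equal to $(g+1)/2$ there is
no conflict. Instead, a weighted Hodge ideal in the sense of Olano \cite{Olano} acquires a nonzero
$H^1$, and this gives classes in $IH^g(\Theta)$ which do not come from $A$. The hard Lefschetz
theorem moves them to $IH^{g-2}(\Theta)$, where they are represented by closed forms with double
poles. The symmetry of $f_{ij}$ comes, by Poincar\'e duality, from the symmetry of a Hessian
matrix. For projective hypersurfaces with isolated singularities, links of this kind between
defects of linear systems, extra cohomology and relations among partial derivatives are well
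known; see Dimca \cite{Dimca} and Dimca--Saito \cite{DS}.

The paper is organized as follows. Section 1 recalls the Hodge theory that we need and computes
the relevant ideal. Section 2 constructs the functions $f_{ij}$. In Section 3 we prove two
vanishing statements for symmetric tensors on the tangent cone. Section 4 combines these to prove
the three theorems.

\section{Theta divisors}

\subsection{Preliminaries}

Let $Y$ be a smooth complex variety of dimension $n$ and $D$ a reduced divisor on $Y$. Then
$\scrM=\scrO_Y(*D)$ underlies a mixed Hodge module \cite{Saito2}, with
$F_k\scrM\subseteq \scrO_Y((k+1)D)$ and $F_{-1}\scrM=0$. Let $\scrW=W_{n+1}\scrM$. It contains
$\scrO_Y$, and $\scrW/\scrO_Y$ corresponds to the intersection complex of $D$. Define ideals
$I^W(D)\subseteq I_1(D)$ by
$$F_1\scrM=I_1(D)\otimes\scrO_Y(2D),\qquad F_1\scrW=I^W(D)\otimes \scrO_Y(2D).$$
We write $\al_y(D)$ for the minimal exponent at $y$, which is $\infty$ at a smooth point, and
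$\al(D)$ for its minimum over $D$. We use the following local facts.
\begin{enumerate}
\item[(a)] Near $y$, we have $F_k\scrM=\scrO_Y((k+1)D)$ if $\al_y(D)\geq k+1$, and
$F_k\scrW=\scrO_Y((k+1)D)$ if $\al_y(D)>k+1$ \cite{MP2, Olano}. An effective divisor has
$\al>1$ if and only if it is reduced with rational singularities \cite{Saito3}.
\item[(b)] The function $\al_y(D)$ is lower semicontinuous in $y$. If $H$ is a smooth divisor
through $y$, not contained in $D$, then $\al_y(D)\geq \al_y(D|H)$ \cite{MP2}.
\item[(c)] If moreover $D|H$ is reduced, then $I^W(D|H)\subseteq I^W(D)\cdot\scrO_H$
\cite{Olano}. Equality holds if $H$ is noncharacteristic for $\scrM$, for example if $H$ is a general
fiber of a smooth morphism to a curve.
\end{enumerate}

Now suppose that $Y$ is projective. Place the de Rham complex in degrees $-n,\dots,0$, with
$$F^{n-k}\DR\scrW=\bigl[\Omega^{n-k}_Y\otimes F_0\scrW\to\cdots\to\Omega^n_Y\otimes
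F_k\scrW\bigr],$$
and abbreviate $\Hyp^i(Y;\DR\scrW)$ to $\Hyp^i(\scrW)$. The following are results of Saito
\cite{Saito1, Saito2}.
\begin{enumerate}
\item[(d)] $\Hyp^i(\scrW)$ is a mixed Hodge structure with
$F^p\Hyp^i(\scrW)=\Hyp^i(Y;F^p\DR\scrW)$. There is an exact sequence of mixed Hodge structures,
compatible with cup product by $H^*(Y)$,
\begin{equation}\label{les}
\cdots\to H^{n+i}(Y)\to\Hyp^i(\scrW)\to K^i\to H^{n+i+1}(Y)\to\cdots,
\end{equation}
where $K^i=IH^{n-1+i}(D)(-1)$ is pure of weight $n+1+i$. The groups $K^i$ satisfy Poincar\'e
duality, the hard Lefschetz theorem and the Hodge--Riemann relations.
\item[(e)] If $N$ is an ample line bundle, then $\Hyp^i(Y;\gr_F^p\DR\scrM\otimes N^{-1})=0$
for all $i<0$ and all $p$.
\end{enumerate}

\subsection{Points of maximal multiplicity}

\begin{lemma}\label{square}
Let $D$ be a reduced divisor on a smooth variety $Y$ of dimension $2m-1$, where $m\geq 3$. If $D$
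has multiplicity $m$ at $y$, then $I^W(D)\subseteq\frm_y^2$.
\end{lemma}
\begin{proof}
Choose algebraic local coordinates $z$ centered at $y$ and a local equation $h$ for $D$, with
leading term $F$. Write $dz=dz_1\wedge\cdots\wedge dz_{2m-1}$.

First assume that $F$ defines a smooth projective hypersurface $X$. If the lemma fails, $I^W(D)$
contains a function $\ell$ of order exactly one, with linear part $\ell_1$. The degree zero
cohomology sheaf of the analytic de Rham complex vanishes for both $\scrO_Y$ and $\scrW/\scrO_Y$,
hence for $\scrW$. Thus $\ell\,dz/h^2$ is exact on $B-D$, for a small ball $B$ around $y$. On the
blowup at $y$, this form has a simple pole along the exceptional divisor $\Pee^{2m-2}$. Its residue
is $\ell_1\Omega/F^2$, where $\Omega$ is the contraction of $dz$ with the Euler vector field. Since
$m\geq 3$, $\ell_1$ is not in the Jacobian ideal of $F$. By Griffiths \cite{Griffiths}, the residue
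has a nonzero period on some cycle in $\Pee^{2m-2}-X$. Then $\ell\,dz/h^2$ has a nonzero period on the
tube over this cycle, a contradiction.

In general, let $\mathcal{D}\subseteq Y\times\Cee$ be defined by $h+s\sum z_i^m$, shrinking $Y$ if
necessary. For general $s$ the fiber $\mathcal{D}_s$ is of the kind just treated. By the equality in
(c), every element of $I^W(\mathcal{D})$ vanishes, together with its first derivatives in $z$, at
$(y,s)$ for general $s$, and hence also for $s=0$. The inclusion in (c) now gives
$I^W(D)\subseteq \frm_y^2$.
\end{proof}

\begin{definition}
We say that $(A,\Theta)$ \textsl{satisfies $(*)$} if $g=2m-1\geq 5$, $\Theta$ is irreducible and has
multiplicity $m$ at the origin, and $\al_y(\Theta)>2$ for all $y\neq 0$ in $\Theta$ near the origin.
\end{definition}

\begin{lemma}\label{star}
The hypotheses of the first part of Theorem~\ref{equation} imply $(*)$. If $(*)$ holds, then
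$\Theta$ is symmetric.
\end{lemma}
\begin{proof}
On the blowup of $A$ at the origin, the proper transform of $\Theta$ restricts to $X$ on the
exceptional divisor. So the first statement follows from (b).

The second follows the argument of \cite{MP}. Let $\Theta'$ be a symmetric translate of $\Theta$, and
let $x\in\Theta'$ correspond to the origin. By \cite[Theorem E]{MP}, $I_1(\Theta')$ vanishes at a point
of multiplicity $m\geq 2$ whenever $2m>g$. By (a), $x$ and $-x$ are then isolated points of its zero
scheme. By \cite[Theorem 28.2]{MP}, $H^1(I_1(\Theta')\otimes\scrO_A(2\Theta'))=0$. If $x\neq -x$, it
follows that $|2\Theta'|$ separates these two points. This is impossible, since every function in
$H^0(\scrO_A(2\Theta'))$ is even. Hence $2x=0$, and $\Theta=\Theta'-x$ is symmetric.
\end{proof}

\section{The intersection cohomology}

Throughout this section $(A,\Theta)$ satisfies $(*)$. We apply Section 1 to $\Theta\subseteq A$, and set
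$I=I^W(\Theta)$ and $\frm=\frm_0$. By Lemma~\ref{square} and (a), $I\subseteq\frm^2$ and the origin is an
isolated point of the zero scheme of $I$. By Ein--Lazarsfeld \cite{EL}, $\Theta$ has rational
singularities, so $F_0\scrW=\scrO_A(\Theta)$.

Write $A=V/\Lambda$, choose coordinates on $V$ which are orthonormal for the polarization, and set
$\partial_i=\partial/\partial z_i$. We normalize $\theta$ so that
\begin{equation}\label{auto}
\theta(z+\lambda)=\pm\exp\Bigl(\pi\sum_iz_i\bar\lambda_i+\frac{\pi}{2}|\lambda|^2\Bigr)\theta(z)
\qquad(\lambda\in\Lambda).
\end{equation}
Then $\theta$ is even or odd, and all second order theta functions are even. We identify a second order
theta function $f$ with the form $f\,dz/\theta^2$. Let $L$ denote cup product with the class of $\Theta$,
which is a nonzero multiple of $\sum_i dz_i\wedge d\bar z_i$.

\subsection{Even and odd classes}

The involution $-1$ of $A$ acts on the sequence \eqref{les}. Call a class \textsl{even} if the involution
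multiplies it by $(-1)^g$, as it does $dz$, and \textsl{odd} if it multiplies it by $(-1)^{g+1}$. We mark
the even and odd parts by the subscripts $+$ and $-$. All of $H^{g+i}(A)$ has the parity of $i$. Hence
the maps
\begin{equation}\label{onto}
\Hyp^0(\scrW)_+\to K^0_+\qquad\text{and}\qquad\Hyp^i(\scrW)_-\to K^i_-\quad(i\text{ odd})
\end{equation}
are surjective. By strictness, they are surjective on each step of the Hodge filtration.

The sheaf $\Omega^{g-1}_A(\Theta)$ has no higher cohomology, and its global sections are the constant
forms, which are closed. So (d) gives, for $i\geq 0$,
\begin{equation}\label{top}
F^g\Hyp^i(\scrW)=H^i(\Omega^g_A(\Theta)),\qquad
F^{g-1}\Hyp^i(\scrW)=H^i(I\otimes\Omega^g_A(2\Theta)).
\end{equation}
For $f\in H^0(I\otimes\Omega^g_A(2\Theta))$, let $[f]$ be its class in $K^0$.

\begin{lemma}\label{middle}
The space $F^{g-1}K^0_+$ has pure type $(g-1,2)$ and consists of the classes $[f]$. If $[f]=0$, then
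$f/\theta^2$ is a linear combination of $1$ and the functions $\partial_k\partial_l\log\theta$.
\end{lemma}
\begin{proof}
The space $F^g\Hyp^0(\scrW)$ is spanned by $dz$, which comes from $H^g(A)$. Thus $F^gK^0_+=0$, and the
first statement follows from \eqref{onto} and \eqref{top}.

If $[f]=0$, then by strictness $f$ comes from $F^{g-1}H^g(A)$. This space is spanned by $dz$ and the
classes $d\bar z_l\wedge\sigma_k$, where $\sigma_k$ is the contraction of $dz$ with $\partial_k$. Such a
class is represented by the cocycle $\lambda\mapsto\bar\lambda_l\sigma_k$. By \eqref{auto}, this is the
coboundary of $\pi^{-1}(\partial_l\log\theta)\sigma_k$, a $(g-1)$-form on $V$ with a simple pole along
$\theta=0$. So in $F^{g-1}\DR\scrW$ the cocycle is cohomologous, up to sign, to the differential of that
form, namely $\pi^{-1}(\partial_k\partial_l\log\theta)\,dz$.
\end{proof}

\begin{lemma}\label{defect}
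The space $F^{g-1}K^1_-$ has pure type $(g-1,3)$. There is a surjection
$\rho\colon F^{g-1}K^1_-\to\frm/\frm^2$ such that, for all $f\in H^0(I\otimes\Omega^g_A(2\Theta))$,
$$\rho(d\bar z_i\cup[f])=\partial_if \bmod \frm^2.$$
\end{lemma}
\begin{proof}
If $h_\alpha$ are local equations for $\Theta$, its class is represented up to a constant by the cocycle
$d\log h_\alpha-d\log h_\beta$. Each $d\log h_\alpha$ is a closed section of $\Omega^1_A\otimes\scrW$, so
this class maps to zero in $\Hyp^{2-g}(\scrW)$. Since $H^{g+1}(A)=LH^{g-1}(A)$, the map
$H^{g+1}(A)\to\Hyp^1(\scrW)$ is zero. Hence $\Hyp^1(\scrW)_-\cong K^1_-$. By \eqref{top}, $F^gK^1_-=0$ and
$$F^{g-1}K^1_-\cong H^1(I\otimes\Omega_A^g(2\Theta))_-.$$

The system $|2\Theta|$ is base point free and its sections are even. Therefore the coboundary map
identifies $\frm/\frm^2$ with $H^1(\frm^2\otimes\Omega^g_A(2\Theta))$, and this group is odd. The inclusion
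$I\subseteq \frm^2$ now defines a map $\rho$. As the origin is an isolated zero of $I$, the map
$H^0(\scrO_A/I\otimes\Omega_A^g(2\Theta))\to\scrO_A/\frm^2$ is surjective, and hence so is $\rho$.

Finally, $d\bar z_i\cup[f]$ is represented by the cocycle $\lambda\mapsto\bar\lambda_if$. By \eqref{auto},
this is the coboundary of $(2\pi)^{-1}\partial_if$. Thus its image under $\rho$ is
$\pm(2\pi)^{-1}\partial_if\bmod\frm^2$, with a universal sign, and we rescale $\rho$ accordingly.
\end{proof}

\subsection{Duality}

For $a\in K^i$ and $b\in K^{-i}$, let $\langle a,b\rangle$ be the intersection number of $a$ and $\bar b$.
This sesquilinear pairing is perfect and invariant under the involution. It pairs type $(p,q)$ in $K^i$
with type $(p-i,q-i)$ in $K^{-i}$. Cup product with $dz_i$ is adjoint to cup product with $d\bar z_i$, up to
a sign depending only on the degrees.

\begin{lemma}\label{HR}
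Let $R=F^{g-2}K^{-1}_-$. Then $L\colon R\to F^{g-1}K^1_-$ is an isomorphism, and
$\langle L\xi,\xi'\rangle$ is a nonzero multiple of a positive definite Hermitian form on $R$.
\end{lemma}
\begin{proof}
The first statement is the hard Lefschetz theorem. By Lemma~\ref{defect}, $R$ then has pure type
$(g-2,2)$. Moreover $L^2R\subseteq F^gK^3_-$, which is zero by \eqref{onto} and \eqref{top}. So $R$ is
primitive, and the Hodge--Riemann relations apply.
\end{proof}

\begin{theorem}\label{tensor}
Suppose that $(A,\Theta)$ satisfies $(*)$. Then there are second order theta functions $f_{ij}=f_{ji}$,
vanishing at the origin, such that $\sum_i\partial_i(f_{ij}/\theta^2)=0$ for all $j$, and such that the
functions $h_j=\frac12\sum_i\partial_if_{ij}$ are local coordinates at the origin.
\end{theorem}
\begin{proof}
Write $\rho=\sum_j\rho_jz_j$. The functionals $\rho_j$ are linearly independent. By Lemma~\ref{HR}, there
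are linearly independent classes $\xi_1,\dots,\xi_g\in R$ with
$$\langle a,\xi_j\rangle=\rho_j(a)\qquad\text{for all }a\in F^{g-1}K^1_-.$$
By \eqref{onto}, $\xi_j$ lifts to a class $\tilde\xi_j\in F^{g-2}\Hyp^{-1}(\scrW)$. Define
$$f_{ij}=dz_i\cup\tilde\xi_j\in F^{g-1}\Hyp^0(\scrW)=H^0(I\otimes\Omega^g_A(2\Theta)).$$
These functions vanish to order two at the origin.

The complex $F^{g-2}\DR\scrW$ is contained in
$$\Omega^{g-2}_A(\Theta)\to\Omega^{g-1}_A(2\Theta)\to\Omega^g_A(3\Theta),$$
whose terms have no higher cohomology. The image of $\tilde\xi_j$ in this complex is therefore represented
by a closed form $\omega_j\in H^0(\Omega^{g-1}_A(2\Theta))$. Wedge product with $dz_i$ maps this complex to
$[\Omega^{g-1}_A(\Theta)\to\Omega^g_A(2\Theta)]$, whose $\Hyp^0$ is $H^0(\Omega^g_A(2\Theta))$. Hence
$dz_i\wedge\omega_j=f_{ij}\,dz/\theta^2$, and the equation $d\omega_j=0$ reads
$\sum_i\partial_i(f_{ij}/\theta^2)=0$.

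Next, $L\xi_j$ is a fixed nonzero multiple of $\sum_id\bar z_i\cup[f_{ij}]$. By Lemma~\ref{defect}, the matrix
$(\partial_kh_j(0))$ is a nonzero multiple of $(\rho_k(L\xi_j))=(\langle L\xi_j,\xi_k\rangle)$. It is
invertible by Lemma~\ref{HR}. So the $h_j$ are local coordinates.

It remains to make $(f_{ij})$ symmetric. For every $f\in H^0(I\otimes\Omega^g_A(2\Theta))$,
$$\langle[f],[f_{ij}]\rangle=\pm\langle d\bar z_i\cup[f],\xi_j\rangle
=\pm\rho_j(d\bar z_i\cup[f])=\pm\partial_j\partial_if(0),$$
with a sign independent of $i$ and $j$. The last expression is symmetric in $i$ and $j$, and the pairing is
perfect on $F^{g-1}K^0_+$. Thus $[f_{ij}]=[f_{ji}]$. By Lemma~\ref{middle}, we can write
$$\frac{f_{ij}-f_{ji}}{\theta^2}=\sum_k\partial_ks_{ijk},$$
where $s_{ijk}=-s_{jik}$ is a linear combination of the functions $z_l$ and $\partial_l\log\theta$. We now use
the Belinfante--Rosenfeld symmetrization from classical field theory. Set
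$$b_{kij}=\tfrac12(s_{ijk}-s_{kji}-s_{kij}).$$
Then $b_{kij}=-b_{ikj}$ and $b_{kij}-b_{kji}=s_{ijk}$. Replace $f_{ij}$ by
$f_{ij}-\theta^2\sum_k\partial_kb_{kij}$. The new matrix is symmetric, and it satisfies the same equations
because $\sum_{i,k}\partial_i\partial_kb_{kij}=0$. The correction is a linear combination of $\theta^2$ and
the $\theta^2\partial_k\partial_l\log\theta$. These are second order theta functions vanishing to order at
least $2m-2\geq4$, so the quadratic terms of the $f_{ij}$ are unchanged.
\end{proof}

The equations can be rewritten as
\begin{equation}\label{log}
\sum_if_{ij}\partial_i\theta=h_j\theta.
\end{equation}
In other words, the vector fields $\sum_if_{ij}\partial_i$ are tangent to $\Theta$. Since the $h_j$ generate
$\frm$ at the origin, we also have:

\begin{corollary}
If $(*)$ holds, then $\frm\cdot\theta\subseteq(\partial_1\theta,\dots,\partial_g\theta)$ in the analytic local
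ring at the origin. \qed
\end{corollary}

\section{The tangent cone}

In this section $V$ has dimension $g=2m-1\geq5$, and $\Pee=\Pee(V)$ has dimension $n=2m-2$ and tangent bundle
$T$. We let $X\subseteq\Pee$ be the hypersurface defined by a form $F$ of degree $m$, and set
$F_i=\partial_iF$ and $E=\sum_iz_i\partial_i$. We use Bott's formula in the following form: for $p>0$,
$H^0(\Omega^p_\Pee(a))=0$ if $a\leq p$; and for $0<q<n$, $H^q(\Omega^p_\Pee(a))=0$ unless $a=0$ and $p=q$.

\subsection{Quadratic tensors}

\begin{proposition}\label{quadratic}
Suppose that $\al(X)>2$. Let $(Q_{ij})$ be a symmetric matrix of quadratic forms such that
$\sum_i\partial_i(Q_{ij}/F^2)=0$ for all $j$. Then $Q_{ij}=cz_iz_j$ for some constant $c$.
\end{proposition}
\begin{proof}
Let $Q_j=\sum_iQ_{ij}\partial_i$. It suffices to show that $Q_j=\ell_jE$ for linear forms $\ell_j$. Indeed,
symmetry then gives $z_i\ell_j=z_j\ell_i$, so that $\ell_j=cz_j$.

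\smallskip
\noindent\textbf{Case I}: $m\geq4$. The form $\iota_{Q_j}dz/F^2$ is closed and invariant under scaling. Its
contraction with $E$ is therefore a closed form $\omega\in H^0(\Omega^{n-1}_\Pee(2X))$. Apply Section 1 to
$X\subseteq\Pee$. By (a), $F_0\scrW=\scrO_\Pee(X)$ and $F_1\scrW=\scrO_\Pee(2X)$. So $\omega$ defines a class
$\xi\in F^{n-2}\Hyp^{-1}(\scrW)$. Its product with the hyperplane class lies in
$$F^{n-1}\Hyp^1(\scrW)=\Hyp^1\bigl(\Omega^{n-1}_\Pee(X)\to\Omega^n_\Pee(2X)\bigr),$$
which vanishes by Bott's formula. By the hard Lefschetz theorem, $\xi$ maps to zero in $K^{-1}$. Since $n$ is
even, $H^{n-1}(\Pee)=0$, and so $\xi=0$ by \eqref{les}.

The complex $F^{n-2}\DR\scrW$ begins with $\Omega_\Pee^{n-2}(X)$, and $\omega$ is a global section of the next
term. By (d), the vanishing of $\xi$ thus means that $\omega=d\beta$ for some
$\beta\in H^0(\Omega^{n-2}_\Pee(m))$. This group is zero because $m\leq 2m-4$. Hence $\omega=0$, that is,
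$Q_j\wedge E=0$.

\smallskip
\noindent\textbf{Case II}: $m=3$. A singular point of a divisor in a fourfold has $\al\leq2$ \cite{MP2}, so $X$ is
smooth and the $F_i$ form a regular sequence. The equations give $Q_j(F)=3\ell_jF$ for linear forms $\ell_j$.
Thus $Q_j-\ell_jE$ is a Koszul relation:
$$Q_{ij}=z_i\ell_j+\sum_ka_{jik}F_k,\qquad a_{jik}=-a_{jki}\in\Cee.$$
By symmetry, $z_i\ell_j-z_j\ell_i=\sum_kc_{ijk}F_k$, where $c_{ijk}=a_{ijk}-a_{jik}$. Multiply by $z_l$ and sum
cyclically over distinct $i,j,l$ to obtain
$$\sum_k(z_lc_{ijk}+z_ic_{jlk}+z_jc_{lik})F_k=0.$$
There are no nonzero relations with linear coefficients among the $F_k$, so all $c_{ijk}$ vanish. Then $a_{ijk}$ is
symmetric in its first two indices and skew in its last two, and is therefore zero.
\end{proof}

\subsection{Tensors of higher degree}

Contraction with $dF\in H^0(\Omega^1_\Pee(m)|X)$ defines maps
$$H^0({\textstyle\bigwedge^2}T(a-m)|X)\xrightarrow{\ \psi_a\ }H^0(T(a)|X)\xrightarrow{\ \varphi_a\ }
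H^0(\scrO_X(a+m))$$
whose composition is zero. For isolated singularities, statements like the next one appear in \cite{DS}.

\begin{lemma}\label{syzygy}
Suppose that $m\geq4$ and $\al(X)\geq3$. Then $\Ker\varphi_a=\operatorname{Im}\psi_a$ for $a\leq m$, and
$\Ker\varphi_a=0$ for $a\leq m-3$.
\end{lemma}
\begin{proof}
By (a), $F_k\scrM=\scrO_\Pee((k+1)X)$ for $k\leq2$. So $\gr_F^{n-3}\DR\scrM\otimes\scrO_\Pee(a-m-1)$ has the form
$${\textstyle\bigwedge^3}T(a-2m)\to{\textstyle\bigwedge^2}T(a-m)|X\to T(a)|X\to\mathcal{G},$$
in degrees $-3,\dots,0$. Here $\mathcal{G}$ is a twist of $\gr^F_3\scrM$, and the middle map is a nonzero multiple of
contraction with $dF$.

An element of $\Ker\varphi_a$ lifts locally to a vector field $v$ tangent to $X$. If $h$ is a local equation for
$X$ and $\eta$ is a local volume form, then $d(\iota_v\eta/h^3)$ has a pole of order at most three. Its coefficient
lies in $F_2\scrM$, so the element maps to zero in $\mathcal{G}$.

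For $a\leq m$, (e) says that $\Hyp^{-1}$ of the complex vanishes. Also $H^1(\bigwedge^3T(a-2m))=0$ by Bott's formula,
since $n-3>1$. The first statement now follows from the hypercohomology spectral sequence. The second follows from the
first, since Bott's formula gives $H^0(\bigwedge^2T(b)|X)=0$ for $b\leq-3$.
\end{proof}

\begin{proposition}\label{higher}
Suppose that $\al(X)\geq3$ and $2\leq k\leq m-3$. Let $(Q_{ij})$ be a symmetric matrix of forms of degree $k+2$, and
suppose that $\sum_iQ_{ij}F_i\equiv z_jG \pmod F$ for some form $G$ and all $j$. Then $Q_{ij}=z_iw_j+z_jw_i$ for
some forms $w_i$ of degree $k+1$.
\end{proposition}
\begin{proof}
Note that $m\geq5$. Using the exact sequence
$$0\to V\otimes\scrO_\Pee(1)\to\Sym^2V\otimes\scrO_\Pee(2)\to\Sym^2T\to0,$$
the matrix defines a section $S$ of $(\Sym^2T)(k)$, and we must show that $S=0$. The same sequence gives
$H^0((\Sym^2T)(k-m))=0$. So it suffices to show that $S|X=0$. By hypothesis, the contraction of $S|X$ with $dF$
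vanishes.

Wedge product with $E$ gives locally split exact sequences
$$0\to T\to{\textstyle\bigwedge^2}V\otimes\scrO_\Pee(2)\to{\textstyle\bigwedge^3}V\otimes\scrO_\Pee(3),
\qquad 0\to{\textstyle\bigwedge^2}T\to{\textstyle\bigwedge^3}V\otimes\scrO_\Pee(3).$$
Apply the first to the first tensor factor of $S|X$. We obtain an element of $\bigwedge^2V\otimes\Ker\varphi_{k+2}$.
By Lemma~\ref{syzygy}, it equals $(1\otimes\psi_{k+2})B$ for some
$$B\in{\textstyle\bigwedge^2}V\otimes H^0({\textstyle\bigwedge^2}T(k+2-m)|X).$$
The image of $B$ in $\bigwedge^3V\otimes H^0(\bigwedge^2T(k+3-m)|X)$ is killed by $1\otimes\psi_{k+3}$. But
$\psi_{k+3}$ is injective. Indeed, applying $T\to\bigwedge^2V\otimes\scrO_\Pee(2)$ to one factor embeds its kernel in
$\bigwedge^2V\otimes\Ker\varphi_{k+5-m}$, which is zero because $k+5-m\leq2\leq m-3$. Hence $B$ is a section of
$T\otimes\bigwedge^2T(k-m)|X$, and $S|X$ is its contraction with $dF$ in the last factor.

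Since $S$ is symmetric, the skew-symmetrization of $B$ in its first two factors is a section of
$\bigwedge^2T\otimes T(k-m)|X$ whose contraction with $dF$ in the last factor vanishes. By the second sequence, it
lies in $\bigwedge^3V\otimes\Ker\varphi_{k+3-m}=0$. So $B$ is symmetric in its first two factors and skew in its last
two. Thus $B=0$ and $S|X=0$.
\end{proof}

\section{The proofs of the main theorems}

\subsection{The differential equations}

\begin{proof}[Proof of Theorem~\ref{equation}]
By Lemma~\ref{star}, $(*)$ holds and $\Theta$ is symmetric. Here and in \eqref{law}, the theta function of a symmetric
divisor is taken to be even or odd. The solvability of \eqref{law} then depends neither on the choice of $\theta$ nor,
since $\sum f_{ij}\partial_i\otimes\partial_j$ transforms as a tensor, on the linear coordinates. So we may use the
choices of Section 2.

Let $f_{ij}$ be as in Theorem~\ref{tensor}, with quadratic terms $Q_{ij}$. The homogeneous part of lowest degree in the
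equations is $\sum_i\partial_i(Q_{ij}/F^2)=0$. By Proposition~\ref{quadratic}, $Q_{ij}=cz_iz_j$. Since the $h_j$ are
local coordinates, $c\neq0$. The $f_{ij}$ are even, so dividing them by $c$ gives \eqref{law}.

Conversely, suppose that $\Theta$ is symmetric and that \eqref{law} holds. Let the leading term $F$ of $\theta$ have
degree $\mu\geq0$. For a rational function $\phi$ which is homogeneous of degree $d$, Euler's formula gives
\begin{equation}\label{euler}
\sum_i\partial_i(z_i\phi)=(g+d)\phi.
\end{equation}
The part of lowest degree in \eqref{law} is therefore $(g+1-2\mu)z_j/F^2=0$, and so $\mu=(g+1)/2$. If $\Theta$ were
reducible, then $(A,\Theta)$ would be a product of two factors with symmetric theta divisors. The second order theta
functions would be sums of products of even functions on the two factors. Their quadratic terms would contain no
mixed monomials, contrary to \eqref{law}.
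\end{proof}

\begin{proof}[Proof of Theorem~\ref{cubic}]
If $A$ is the intermediate Jacobian of a smooth cubic threefold, then $\Theta$ is irreducible and has a triple point
with smooth projectivized tangent cone \cite{Mumford, Beauville}. After translating this point to the origin,
Theorem~\ref{equation} gives \eqref{law}. Conversely, \eqref{law} implies that $\Theta$ is irreducible and has a triple
point. By \cite{CM}, which extends \cite{CMF}, $A$ is then a hyperelliptic Jacobian or the intermediate Jacobian of a
smooth cubic threefold.
\end{proof}

\subsection{The singular point}

\begin{proof}[Proof of Theorem~\ref{cone}]
(i) Let $y\in X$. We may assume that $z_1\neq0$ at $y$, so that $t=z_1$ and $y_i=z_i/z_1$ for $i\geq 2$ are coordinates
on the blowup of $A$ near $y$. By \eqref{law}, the vector field $v=\sum_if_{i1}\partial_i$ is the sum of
$z_1E=t^2\partial/\partial t$ and a vector field whose coefficients vanish to order four at the origin. The latter lifts
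to $t^3$ times a holomorphic vector field. Hence $t^{-2}v$ is holomorphic near $y$, and equals $\partial/\partial t$ along
the exceptional divisor $t=0$. By \eqref{log}, it is tangent to the proper transform of $\Theta$ away from $t=0$, and
therefore everywhere. Its flow identifies the proper transform near $y$ with the product of a neighborhood of $y$ in $X$
and a disk.

(ii) We show by induction that, for $1\leq k\leq m-2$, there is an even polynomial $u$ with $u(0)=1$ such that
\begin{equation}\label{induct}
\theta/u=F+O(|z|^{m+k}),\qquad f_{ij}/u^2=z_iz_j+O(|z|^{k+2}).
\end{equation}
The case $k=m-2$ gives the theorem. For $k=1$ take $u=1$. Suppose that \eqref{induct} holds for some $k\leq m-3$. Let $G$
and $Q_{ij}$ be the terms of degree $m+k$ and $k+2$ in $\theta/u$ and $f_{ij}/u^2$. If $k$ is odd, they vanish by parity
and there is nothing to do.

Suppose that $k$ is even. The term of degree $k+1-g$ in the expansion of $f_{ij}/\theta^2$ into homogeneous rational
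functions is $Q_{ij}/F^2-2z_iz_jG/F^3$. So \eqref{law} and \eqref{euler} give
\begin{equation}\label{linear}
\sum_i\partial_i\left(\frac{Q_{ij}}{F^2}\right)=\frac{2kz_jG}{F^3}.
\end{equation}
Multiplying by $F^3$, we find that $\sum_iQ_{ij}F_i\equiv-kz_jG\pmod F$. By Proposition~\ref{higher},
$Q_{ij}=z_iw_j+z_jw_i$. Using \eqref{euler} again, the left side of \eqref{linear} becomes
$$\frac{(k+1)w_j}{F^2}+z_j\sum_i\partial_i\left(\frac{w_i}{F^2}\right).$$
Hence $(w_j)$ is proportional to $(z_j)$, so that $w_j=\phi z_j$ for a form $\phi$ of degree $k$. Then
$Q_{ij}=2\phi z_iz_j$, and \eqref{linear} reduces to $G=\phi F$. Replacing $u$ by $u(1+\phi)$ gives \eqref{induct} for
$k+1$. This completes the induction.
\end{proof}

\end{document}
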